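\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hF}{\widehat F_n}
\newcommand{\tF}{\widetilde F_n}
\newcommand{\hg}{\widehat g}
\newcommand{\cT}{\mathcal{T}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tqed}{\hfill$\Box$\bigskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Global limit theory for the maximum likelihood estimator\\ under interval censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonparametric maximum likelihood estimator of a distribution function from interval censored data, with an arbitrary and possibly random number of separated inspection times per subject. We prove that its $L_1$-error is asymptotically normal, with explicit mean and variance. The same holds for $L_1$-distances between the estimators from $J$ independent samples with different inspection schemes. For this estimator, such results were available only with one inspection per subject. The proof shows that the estimator equals an isotonic regression plus an asymptotically Gaussian correction, up to $o_p(n^{-1/2})$ in $L_1$. We also construct a consistent test for equality of $J$ distributions, which has a standard normal null limit and needs no resampling.
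\end{abstract}

\section{Introduction}
\label{sec:introduction}
In many follow-up studies the time of an event is never seen, and one only learns between which two inspections it occurred. The standard estimator of the distribution function from such interval censored data is the nonparametric maximum likelihood estimator (NPMLE) of Peto~\cite{peto} and Turnbull~\cite{turnbull}. With one inspection per subject, the current status model, the NPMLE is the slope of a greatest convex minorant, see~\cite{GW92}. With two inspections (case~2) or a random number of them (mixed case), it can only be computed iteratively, and its asymptotic theory is much harder. Consistency is proved in~\cite{GW92,SY00}, and efficiency for smooth functionals in~\cite{GG97,GG99}. For two inspections that are separated by a fixed gap, Groeneboom~\cite{G96} obtained the limit distribution at a fixed point. The main obstacle in these works is formed by the ``off-diagonal'' terms, which link the values of the estimator at the two ends of an observed interval. See~\cite{HW97,GJ14} for surveys and~\cite{G25} for a recent account.

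For monotone estimators with an explicit representation there is also a global theory. Asymptotic normality of the $L_1$-error of the Grenander estimator goes back to~\cite{G85,GHL99}. It was extended to $L_p$-errors in~\cite{KL05}, to a general class of slope estimators in~\cite{D07}, and to smoothed isotonic estimators in~\cite{LM19}. Durot, Groeneboom and Lopuha\"a~\cite{DGL13} treated $L_1$-distances between several slope estimators and used them to test equality of monotone functions. Two-sample tests of likelihood ratio type for current status data are studied in~\cite{G12}.

The comparison of several samples is a basic problem for interval censored data as well. Generalized log-rank tests, such as those in~\cite{SZZ05}, are directed at particular alternatives, and inspection schemes that differ between the samples need special care, see~\cite{ZYSZ08}. Other proposals use resampling from the NPMLE~\cite{YSZ06} or spline sieves~\cite{WH26}.

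To our knowledge, no limit distribution is known for a global distance between the NPMLE and the truth, or between two NPMLEs, once a subject can be inspected twice. In this paper we solve this problem for the $L_1$-error
\begin{equation}
\label{eq:error}
\int_a^b|\hF(t)-F(t)|\,\md t
\end{equation}
and for the statistic
\begin{equation}
\label{eq:ksample}
\sum_{i<j}\int_a^b|\widehat F_{ni}(t)-\widehat F_{nj}(t)|\,\md t
\end{equation}
under the hypothesis $H_0:F_1=\cdots=F_J$ on $[a,b]$. Both have a mean of order $n^{-1/3}$ and Gaussian fluctuations of order $n^{-1/2}$. We work in the mixed case model, with separated inspections in a window $[a,b]$ on which the distribution functions stay away from $0$ and $1$. Arbitrarily close inspections, for which a different rate was conjectured in~\cite{GW92}, are not covered.

Our starting point is the device by which Brownian bridge is replaced with Brownian motion in~\cite[Lemma~4]{DGL13}, which develops~\cite[Corollary~3.3]{GHL99}. The two processes differ by a term that is locally a straight line, and such a term merely shifts the slope of a convex minorant. The shift is of order $n^{-1/2}$, so it is as large as the fluctuations of interest. Nevertheless it disappears from an $L_1$-distance, because it is multiplied by the sign of the error, and this sign averages out. We show that the off-diagonal terms act on the NPMLE as a shift of this kind. So does the dependence that arises because one subject contributes information at two distant times.

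Section~\ref{sec:main} contains the model, the main results and the plan of the proof. In Section~\ref{sec:calibration} we construct the test. The proofs are in the appendix.

\section{Main results}
\label{sec:main}
We first describe a single sample. An event time $X$ has distribution function $F$. The inspection times $T_1<\cdots<T_N$ lie in $[a,b]$, where $N\ge1$ may be random, and $(N,T_1,\ldots,T_N)$ is independent of $X$. Put $T_0=-\infty$ and $T_{N+1}=\infty$. We observe the pair $(L,R)=(T_{l-1},T_l)$ for which $T_{l-1}<X\le T_l$. Given $n$ independent copies of this pair, $\hF$ is any measurable maximizer of
\[
\sum_{i=1}^n\log\{G(R_i)-G(L_i)\}
\]
over nondecreasing $G:[a,b]\to[0,1]$, where $G(-\infty)=0$ and $G(\infty)=1$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] We have $0<F(a)$ and $F(b)<1$. On $[a,b]$, the function $F$ has a positive derivative $f$ that is H\"older continuous of order $\theta\in(1/2,1]$.
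\item[(A2)] There is an $\varepsilon>0$ such that $T_l-T_{l-1}\ge\varepsilon$ for all $l$. The variables $T_1$ and $T_N$ have bounded densities $h_1$ and $h_2$. The measure $\E\sum_{l=2}^N\delta_{(T_{l-1},T_l)}$ has a bounded density $h$ on $[a,b]^2$, and the functions $h(u,\cdot)$ and $h(\cdot,v)$ have uniformly bounded variation.
\end{enumerate}
For $u<v$ let $k(u,v)=k(v,u)=h(u,v)/\{F(v)-F(u)\}$, and define the local information
\[
I(t)=\frac{h_1(t)}{F(t)}+\frac{h_2(t)}{1-F(t)}+\int_a^bk(t,s)\,\md s .
\]
\begin{enumerate}
\item[(A3)] The function $I$ is positive and Lipschitz continuous on $[a,b]$.
\end{enumerate}
For example, under (A1), assumptions (A2) and (A3) hold if $N=2$ and $(T_1,T_2)$ is uniform on $\{(u,v)\in[a,b]^2:v-u\ge\varepsilon\}$ with $\varepsilon<(b-a)/2$. The current status model is the case $N=1$.

Now suppose that we have $J\ge1$ independent samples of sizes $n_j=c_jn$, with fixed $c_j>0$. Each satisfies (A1)--(A3) on $[a,b]$, with its own $F_j$, $f_j$ and $I_j$. To describe the limit, let $W$ be standard two-sided Brownian motion. Define $\xi$ by letting $\xi(u)+2u$ be the slope at $u$ of the greatest convex minorant of $s\mapsto W(s)+s^2$. The process $\xi$ is stationary, and $\xi(0)/2$ has Chernoff's distribution. With independent copies $\xi_1,\ldots,\xi_J$ of $\xi$, put
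\[
Y_t(u)=\big(y_j(t)\,\xi_j(\kappa_j(t)u)\big)_{j=1}^J,
\qquad
y_j=\left(\frac{f_j}{2c_jI_j}\right)^{1/3},
\quad
\kappa_j=\left(\frac{c_jf_j^2I_j}{4}\right)^{1/3}.
\]
\begin{theorem}
\label{th:clt}
Assume (A1)--(A3) for each sample. Let $\Psi(x)=\sum_{l=1}^p\omega_l|v_l^\top x|$, with $\omega_l\in\R$ and $v_l\in\R^J$, and suppose that $\Psi$ is not identically zero. Then, as $n\to\infty$,
\[
n^{1/6}\left\{n^{1/3}\int_a^b\Psi\big(\widehat F_{n1}(t)-F_1(t),\ldots,\widehat F_{nJ}(t)-F_J(t)\big)\,\md t-\mu\right\}
\stackrel{d}{\longrightarrow}N(0,\sigma^2),
\]
where
\[
\mu=\int_a^b\E\Psi(Y_t(0))\,\md t,
\qquad
\sigma^2=\int_a^b\int_{-\infty}^\infty\cov\big(\Psi(Y_t(0)),\Psi(Y_t(u))\big)\,\md u\,\md t\in(0,\infty).
\]
\end{theorem}
For $J=1$, $c_1=1$ and $\Psi(x)=|x|$ we obtain the limit distribution of~\eqref{eq:error}, with
\[
\mu=\E|\xi(0)|\int_a^b\left(\frac{f(t)}{2I(t)}\right)^{1/3}\md t,
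\qquad
\sigma^2=\int_a^b\frac{\md t}{I(t)}\int_{-\infty}^\infty\cov(|\xi(0)|,|\xi(u)|)\,\md u .
\]
For $\Psi(x)=\sum_{i<j}|x_i-x_j|$ we obtain the null distribution of~\eqref{eq:ksample}. The inspection schemes of the samples need not be equal.

The kernel $k$ enters these constants only through $I$. This is not because the off-diagonal terms are small, as our second result shows. Consider one sample, and let
\[
S_n=\frac1n\sum_{i=1}^n\frac{\delta_{R_i}-\delta_{L_i}}{F(R_i)-F(L_i)}
\]
be the score measure, restricted to $[a,b]$. Put $A(t)=a+\int_a^tI$ and $M_n(A(t))=S_n[a,t]$. For a cadlag function $M$ on $[a,A(b)]$, let $\Gamma(M)(t)+F(t)$ be the slope at $A(t)$ of the greatest convex minorant of
\begin{equation}
\label{eq:cusum}
s\mapsto\int_a^sF(A^{-1}(u))\,\md u+M(s).
\end{equation}
Then $\tF=F+\Gamma(M_n)$ is a weighted isotonic regression. It is a version, with deterministic weights, of the toy estimator in~\cite{GW92}. Finally, define
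\[
K\varphi(t)=\frac1{I(t)}\int_a^bk(t,s)\varphi(s)\,\md s,
\qquad
\zeta_n(t)=\int_a^b\frac{k(t,s)}{I(t)I(s)}\,S_n(\md s).
\]
\begin{theorem}
\label{th:expansion}
Assume (A1)--(A3). Then $1-K$ is invertible on $L_1[a,b]$ and on $L_2[a,b]$. With $\eta_n=(1-K)^{-1}\zeta_n$,
\[
\int_a^b|\hF(t)-\tF(t)-\eta_n(t)|\,\md t=o_p(n^{-1/2}).
\]
Moreover, $\sqrt n\,\eta_n$ converges in distribution in $L_2(I\,\md t)$ to a centered Gaussian element with covariance operator $K^2(1-K)^{-1}$.
\end{theorem}
Hence, unless $N=1$ almost surely, the $L_1$-distance between $\hF$ and $\tF$ is exactly of order $n^{-1/2}$, and Theorem~\ref{th:clt} cannot follow from the triangle inequality.

\bigskip

We now outline the proofs. Throughout, $\gamma=(\log n/n)^{1/3}$. The first step is a uniform bound, which we obtain by sliding a concave barrier down onto $\hF$.
\begin{lemma}
\label{lem:uniform}
Assume (A1)--(A3). There is a $C>0$ such that, with probability $1-O(n^{-2})$,
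\begin{equation}
\label{eq:onesided}
\hF\le F+C\gamma\ \text{ on }[a,b-\gamma],
\qquad
\hF\ge F-C\gamma\ \text{ on }[a+\gamma,b],
\end{equation}
and $|\hF-F|\le Ce_n$ on $[a,b]$, where
\[
e_n(t)=\min\left\{1,\ \gamma+\left(\frac{\log n}{n\min(t-a,b-t)}\right)^{1/2}\right\}.
\]
\end{lemma}
Theorem~\ref{th:expansion} then follows by comparing the variational inequality for $\hF$ with that for an isotonic regression to which the off-diagonal terms have been added as a drift.

Even for $\tF$, the results of~\cite{D07,DGL13} do not apply. They require an embedding into a time-changed Brownian motion or bridge, whereas the covariance of $M_n$ contains the kernel $k$. We therefore couple with Brownian motion only on a grid, and treat the mean and the fluctuations of the discretization error separately.

From here on, $M_n=(M_{n1},\ldots,M_{nJ})$ and $B_n=(n_j^{-1/2}W_j)_{j=1}^J$, where the $W_j$ are independent Brownian motions, and all operations are applied coordinatewise. A superscript $m$ denotes linear interpolation on $m=\lceil n^{2/5}\rceil$ equal cells of $[a,A_j(b)]$. Let $\Phi_t(M)$ be the local version of $\Gamma(M)(t)$, obtained by restricting~\eqref{eq:cusum} to $|s-A(t)|\le C_1\gamma$ and truncating the result at $\pm C_1\gamma$. Here $C_1$ is a large constant, and $t$ ranges over $\cT=[a+C_2\gamma,b-C_2\gamma]$, with $C_2$ so large that all windows fit. We will see that, for each of the paths $M_n$, $M_n^m$, $B_n$ and $B_n^m$,
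\begin{equation}
\label{eq:local}
\prob\{\Phi_t=\Gamma(\cdot)(t)\text{ for almost all }t\in\cT\}=1-O(n^{-2}).
\end{equation}
Fix a nonzero $v\in\R^J$ and any sequence of deterministic measurable functions $w_n:[a,b]\to[-1,1]$, and put
\[
\cL(M)=\int_{\cT}w_n(t)|v^\top\Phi_t(M)|\,\md t .
\]
The next five lemmas hold under the assumptions of Theorem~\ref{th:clt}.
\begin{lemma}
\label{lem:coupling}
The samples and $B_n$ can be constructed on one probability space, not depending on $v$ or $w_n$, such that the derivatives $\chi_n=\sqrt n\,(M_n^m-B_n^m)'$ are tight in $L_1$ and $\sup_n\E\|\chi_n\|_2^2<\infty$. Moreover,
\begin{equation}
\label{eq:discrete}
\int_{\cT}\E|\Phi_t(M_n)-\Phi_t(M_n^m)|^2\,\md t+\int_{\cT}\E|\Phi_t(B_n)-\Phi_t(B_n^m)|^2\,\md t
=O\big(n^{-7/10}\sqrt{\log n}\big).
\end{equation}
\end{lemma}
The following lemma is our version of the sign argument of~\cite{DGL13}. There the shift is independent of the process being shifted. Here it is not, and we use compactness instead.
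\begin{lemma}
\label{lem:sign}
Let $U_n$ and $\eta_n$ be any random functions with values in $\R^J$, such that $\sqrt n\,\eta_n$ is tight in $L_1$ and $\int_{\cT}|U_n(t)-\Phi_t(B_n)|\,\md t=o_p(n^{-1/3})$. Then
\[
\int_{\cT}w_n\big\{|v^\top(U_n+\eta_n)|-|v^\top U_n|\big\}\,\md t=o_p(n^{-1/2}).
\]
\end{lemma}
We apply it twice. It removes the correction in Theorem~\ref{th:expansion}, and it gives the next result.
\begin{lemma}
\label{lem:gauss}
On the space of Lemma~\ref{lem:coupling}, $\E|\cL(M_n^m)-\cL(B_n^m)|=o(n^{-1/2})$.
\end{lemma}
The bound~\eqref{eq:discrete} is too weak to make the discretization error negligible. It does suffice for the fluctuations of that error, and the means can be compared locally.
\begin{lemma}
\label{lem:variance}
The variances of $\cL(M_n)-\cL(M_n^m)$ and $\cL(B_n)-\cL(B_n^m)$ are $o(n^{-1})$.
\end{lemma}
\begin{lemma}
\label{lem:mean}
Both $\E|v^\top\Phi_t(M_n)|$ and $\E|v^\top\Phi_t(B_n)|$ equal $n^{-1/3}\E|v^\top Y_t(0)|+o(n^{-1/2})$, uniformly in $t\in\cT$.
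\end{lemma}
Writing $\hF-F$ for the vector of errors, these results combine into
\begin{equation}
\label{eq:chain}
\begin{split}
\int_a^bw_n|v^\top(\hF-F)|\,\md t
&=\int_{\cT}w_n(t)|v^\top(\Phi_t(M_n)+\eta_n(t))|\,\md t+o_p(n^{-1/2})\\
&=\cL(M_n)+o_p(n^{-1/2})\\
&=\cL(M_n^m)+\E\{\cL(M_n)-\cL(M_n^m)\}+o_p(n^{-1/2})\\
&=\cL(B_n^m)+\E\{\cL(B_n)-\cL(B_n^m)\}+o_p(n^{-1/2})\\
&=\cL(B_n)+o_p(n^{-1/2}).
\end{split}
\end{equation}
The last integral is a sum of small 1-dependent terms, to which a central limit theorem applies.

\section{Calibration of the test}
\label{sec:calibration}
To use~\eqref{eq:ksample} as a test statistic, one must estimate $\mu$ with an error $o_p(n^{-1/6})$, and $\mu$ involves the densities $f_j$. In~\cite{DGL13} the corresponding difficulty is handled by a smooth bootstrap. Because Theorem~\ref{th:clt} allows negative weights $\omega_l$, we can instead cancel the centering constant.

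Let $J\ge2$ and let the $n_j$ be even. Split each sample into two halves, with NPMLEs $\widehat F_{nj}'$ and $\widehat F_{nj}''$, and put $d_{ij}'=\widehat F_{ni}'-\widehat F_{nj}'$ and $d_{ij}''=\widehat F_{ni}''-\widehat F_{nj}''$. Divide $[a,b]$ into $q=q_n$ intervals $E_1,\ldots,E_q$ of equal length, and define
\[
Q_l=\sum_{i<j}\int_{E_l}\big\{|d_{ij}'+d_{ij}''|-|d_{ij}'-d_{ij}''|\big\}\,\md t,
\qquad
Z_n=\frac{Q_1+\cdots+Q_q}{(Q_1^2+\cdots+Q_q^2)^{1/2}} .
\]
The integrand is positive where the two halves agree on the sign of $F_i-F_j$. Pairing two halves of the data in this way is similar in spirit to the cross U-statistics of~\cite{KR24}.
\begin{theorem}
\label{th:test}
Assume (A1)--(A3) for each sample, and let $q_n/(\log n)^2\to\infty$ and $q_n\gamma\to0$. Under $H_0$, $Z_n$ converges in distribution to $N(0,1)$. If $H_0$ is false, then $Z_n\to\infty$ in probability.
\end{theorem}
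Thus, rejecting when $Z_n$ exceeds the upper $\alpha$-point of the standard normal distribution gives a consistent test of asymptotic level $\alpha$, even if the inspection schemes differ. The number $q$ affects only the variance estimate. We have not studied the finite sample behavior of this test.

\section{Appendix}
\label{sec:appendix}
The letters $c$ and $C$ denote positive constants that do not depend on $n$, and $x\lesssim y$ means $x\le Cy$. We take $n$ large. The symbols $\widetilde O$ and $\widetilde O_p$ denote bounds up to a power of $\log n$, and $\TV$ denotes total variation.

A single sample may be studied on the time scale $A(t)$. The NPMLE is equivariant under this change. On the new scale (A1)--(A3) hold with $I\equiv1$, and $L_p$-norms change by bounded factors only. In Sections~\ref{subsec:prelim} and~\ref{subsec:expansion} we therefore assume $I\equiv1$, so that $A(t)=t$.

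\subsection{Preliminaries}
\label{subsec:prelim}
Let $P$ be the law of $(L,R)$ and $P_n$ the empirical measure. Write $\nabla\varphi=\varphi(R)-\varphi(L)$. Distribution functions take the values $0$ and $1$ at $-\infty$ and $\infty$, and other functions on $[a,b]$ are set to zero there. By (A1) and (A2), $D=\nabla F\ge c$. Independence of $X$ and the inspection times gives
\begin{equation}
\label{eq:telescope}
P[\varphi(L,R)/D]=\E\sum_{l=1}^{N+1}\varphi(T_{l-1},T_l).
\end{equation}
Consequently, for $\varphi,\psi\in L_2[a,b]$,
\begin{equation}
\label{eq:information}
P[\nabla\varphi/D]=0,
\qquad
P[\nabla\varphi\nabla\psi/D^2]=\langle\varphi,(1-K)\psi\rangle .
\end{equation}
The intensity of the inspection times equals both $h_1(t)+\int h(u,t)\,\md u$ and $h_2(t)+\int h(t,v)\,\md v$. It is therefore comparable with $I$, and so it is bounded away from zero and infinity. The same follows for the densities of $L$ and $R$ on $[a,b]$. The density of $(L,R)$ on $[a,b]^2$ is bounded.

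The operator $K$ is self-adjoint and Hilbert--Schmidt, and $1-K\ge0$ by~\eqref{eq:information}. If $\langle\varphi,(1-K)\varphi\rangle=0$, then~\eqref{eq:telescope} gives $\varphi(T_l)=\varphi(T_{l-1})$ for all $l$, almost surely. Since $\varphi(T_0)=0$, this forces $\varphi=0$ almost everywhere. Hence $1-K$ is invertible on $L_2$. It is also invertible on $L_1$, because $K$ maps $L_1$ into $L_\infty$ and $(1-K)^{-1}=1+(1-K)^{-1}K$. Such Fredholm equations are also the basis of~\cite{GG97}.

We next collect some facts about convex minorants, for cadlag functions that are continuous at the endpoints. The minorants of two functions differ by at most the supremum distance between the functions (Marshall's lemma). If $G_2-G_1=\int\eta$, then the slopes $u_1,u_2$ of their minorants satisfy
\begin{equation}
\label{eq:order}
\inf\eta\le u_2-u_1\le\sup\eta,
\qquad
\|u_2-u_1\|_1\le\|\eta\|_1 .
\end{equation}
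The first bound follows from the max-min formula for the slope. For the second, let $u_3$ be the slope for $G_1+\int\eta_+$. Then $u_3\ge\max(u_1,u_2)$, so $\int(u_2-u_1)_+\le\int(u_3-u_1)=\int\eta_+$. The negative part is treated in the same way.

Call $M$ \emph{regular} if $|M(t)-M(s)|\le C_0\gamma^2$ whenever $|t-s|\le\gamma$.
\begin{lemma}
\label{lem:minorant}
Let $M$ be regular. The following hold, with constants depending only on $C_0$ and $F$.
\begin{enumerate}
\item[(i)] We have $\Gamma(M)\le C\gamma$ on $[a,b-\gamma]$ and $\Gamma(M)\ge-C\gamma$ on $[a+\gamma,b]$. Every affine piece of the minorant has length $O(\gamma)$. Furthermore, $|M(t)-M(a)-\int_a^t\Gamma(M)|\lesssim\gamma^2$ for all $t$. The integral of $|\Gamma(M)|$ over a boundary layer of width $O(\gamma)$ is $O(\gamma^2)$.
\item[(ii)] If $\eta\in L_1$ and $\|\bar\eta\|_\infty=O(\gamma)$, then
$\|\Gamma(M+\int\eta)-\Gamma(M)-\eta\|_1\le2\|\eta-\bar\eta\|_1+O(\gamma)\TV(\bar\eta)$.
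\item[(iii)] If $\bar M$ is also regular, then $\int_{a+\gamma}^{b-\gamma}\{\Gamma(M)-\Gamma(\bar M)\}^2\lesssim\|M-\bar M\|_\infty$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.}
Let $G$ be the function~\eqref{eq:cusum} and $\check G$ its minorant. Call $\tau$ a contact point if $\check G(\tau)=\min\{G(\tau),G(\tau-)\}$. For $t\le b-\gamma$, let $\tau$ be the last contact point in $[a,t]$. The right slopes of $\check G$ at $\tau$ and $t$ agree, and are at most
\[
\{G(\tau+\gamma)-\check G(\tau)\}/\gamma\le F(\tau)+C\gamma\le F(t)+C\gamma .
\]
The lower bound is symmetric. If $\check G$ is affine on $[s,t]$ and $t-s\ge\gamma$, its slope lies between $F(t)-C\gamma$ and $F(s)+C\gamma$. Since $f\ge c$, this gives $t-s\lesssim\gamma$. On such a piece $G$ is within $C\gamma^2$ of an affine function, so $0\le G-\check G\lesssim\gamma^2$. This is the bound on $M(t)-M(a)-\int_a^t\Gamma(M)$. On a boundary layer, $\Gamma(M)$ therefore has integral $O(\gamma^2)$ and a one-sided bound $C\gamma$, which completes the proof of (i).

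The function $M+\int\bar\eta$ is regular with a larger constant. By (i), both $\Gamma(M)(t)$ and $\Gamma(M+\int\bar\eta)(t)$ can be computed on $[t-C\gamma,t+C\gamma]\cap[a,b]$. By~\eqref{eq:order}, their difference equals $\bar\eta(t)$ up to the oscillation of $\bar\eta$ on this interval. The integral of this oscillation is at most $2C\gamma\TV(\bar\eta)$. The second bound in~\eqref{eq:order} now gives (ii).

For (iii), integrate the squared difference of the slopes by parts. On $[a+\gamma,b-\gamma]$ both slopes are monotone and bounded, and the minorants differ by at most $\|M-\bar M\|_\infty$.
\tqed

\subsection{Proof of Lemma~\ref{lem:uniform} and Theorem~\ref{th:expansion}}
\label{subsec:expansion}
Since $\hF$ maximizes a concave function, every nondecreasing $G:[a,b]\to[0,1]$ satisfies
\begin{equation}
\label{eq:foc}
P_n[\nabla(G-\hF)/\nabla\hF]\le0 .
\end{equation}
For $0<\delta<y$ and $s\in[a,b]$, apply this to $G=\hF-\min\{\delta,(\hF-y+\delta)_+\}\ind_{[a,s]}$. Dividing by $\delta$ and letting $\delta\downarrow0$, we obtain
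\begin{equation}
\label{eq:level}
P_n[\nabla\ind_E/\nabla\hF]\ge0
\qquad\text{for }E=\{t\in[a,s]:\hF(t)\ge y\}.
\end{equation}

\noindent\textbf{Proof of Lemma~\ref{lem:uniform}.}
The model is invariant under reversing time and replacing $F$ by $1-F$, so it suffices to prove the upper bounds. For $0\le\lambda\le\Lambda=1/F(a)$, define the barrier
\[
\bar F_\lambda=F+\lambda(2F-F^2),
\qquad
\bar F_\lambda(-\infty)=0,\quad \bar F_\lambda(\infty)=1+\lambda .
\]
Then $\nabla\bar F_\lambda=D\{1+\lambda(2-F(L)-F(R))\}\ge c$. Apply Bernstein's inequality with $\lambda$ and the endpoints of an interval $E\subset[a,b]$ on grids of mesh $1/n$, and use monotonicity in $\lambda$ and $E$. With probability $1-O(n^{-2})$, for all $E$, all $\lambda$ and $\varphi\in\{1,1/\nabla\bar F_\lambda\}$,
\begin{equation}
\label{eq:bernstein}
|(P_n-P)[\varphi\ind_E(L)]|+|(P_n-P)[\varphi\ind_E(R)]|
\lesssim\left(\frac{|E|\log n}{n}\right)^{1/2}+\frac{\log n}{n}.
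\end{equation}
With the same probability, $P_n\{L\in E,\,b-\gamma<R\le b\}\lesssim\gamma^2$ for all $E$ with $|E|\le\gamma$. We work on this event. For $|E|\le\gamma$, the right side of~\eqref{eq:bernstein} is $O(\gamma^2)$.

Let $\lambda\in[0,\Lambda]$ be the smallest number such that $\hF\le\bar F_\lambda$ on $[a,b-\gamma]$, and suppose $\lambda>0$. Choose $t_0\le b-\gamma$ with $y=\hF(t_0)\ge\bar F_\lambda(t_0)-\gamma$. Let $\tau=\inf\{t:\hF(t)\ge y\}\le t_0$, and take $s=\tau+\gamma$ in~\eqref{eq:level}. Then $|E|=\gamma$, and $\hF\ge\bar F_\lambda-C\gamma$ on $E$.

If $R\in E$, then $L\le b-\varepsilon$, so $\nabla\hF\ge\nabla\bar F_\lambda-C\gamma$. If $L\in E$ and $R\notin(b-\gamma,b]$, then $\nabla\hF\le\nabla\bar F_\lambda+C\gamma$. The remaining observations with $L\in E$ contribute negatively to~\eqref{eq:level}, and have $P_n$-measure $O(\gamma^2)$. Hence~\eqref{eq:level} and~\eqref{eq:bernstein} give
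\[
0\le P_n[\nabla\ind_E/\nabla\bar F_\lambda]+C\gamma^2\le P[\nabla\ind_E/\nabla\bar F_\lambda]+C\gamma^2 .
\]
Put $s_l=2-F(T_{l-1})-F(T_l)$, so that $s_l-s_{l+1}\ge c$. By~\eqref{eq:telescope},
\[
P[\nabla\ind_E/\nabla\bar F_\lambda]
=\E\sum_{l=1}^N\ind_E(T_l)\left\{\frac1{1+\lambda s_l}-\frac1{1+\lambda s_{l+1}}\right\}\le-c\lambda\gamma .
\]
Therefore $\lambda\lesssim\gamma$, which proves~\eqref{eq:onesided}.

Now let $b-\gamma<t<b$, $y=\hF(t)$ and $z=y-F(b)-C\gamma$, with $C$ from~\eqref{eq:onesided}. We may assume $z>0$. Then the interval $E=\{\hF\ge y\}$ lies in $(b-\gamma,b]$, and $|E|\ge b-t$. If $R\in E$, then $\nabla\hF\ge D+z$ by~\eqref{eq:onesided}. If $L\in E$, then $R=\infty$ and $\nabla\hF\le D$. Since $1/D-1/(D+z)\ge z/2$, inequality~\eqref{eq:level} yields
\[
\tfrac12z\,P_n\{R\in E\}\le P_n[\nabla\ind_E/D].
\]
Suppose that $|E|$ exceeds a large multiple of $\log n/n$. Then~\eqref{eq:information} and~\eqref{eq:bernstein} show that the left side is at least $cz|E|$, and that the right side is at most $C(|E|\log n/n)^{1/2}$. Hence $z\lesssim\{\log n/(n|E|)\}^{1/2}$. For smaller $|E|$ this bound is trivial, as $z\le1$.
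\tqed

\noindent\textbf{Proof of Theorem~\ref{th:expansion}.}
We work on the event of the preceding proof, on which $M_n$ is regular by~\eqref{eq:information} and~\eqref{eq:bernstein}. Put $\hg=\hF-F$ and $\eta=K\hg$. Note that $\|e_n\|_2\lesssim\gamma$. The sections of $k$ are uniformly bounded and have uniformly bounded variation, so
\begin{equation}
\label{eq:eta}
\|\eta\|_\infty+\TV(\eta)\lesssim\|\hg\|_1\lesssim\gamma .
\end{equation}
Let $F^\sharp=F+\Gamma(M_n+\int\eta)$. At positive atoms of $S_n$ we take the right slope, and elsewhere the left slope. We first show that $\|\hF-F^\sharp\|_1=o_p(n^{-1/2})$.

\medskip
\noindent\emph{Step 1: a basic inequality.}
Let $\pi$ be the projection of $\R$ onto $[F(a)+C_3\gamma,F(b)-C_3\gamma]$, and put $\Delta=\pi(\hF)-\pi(F^\sharp)$. By Lemmas~\ref{lem:uniform} and~\ref{lem:minorant}(i), for large $C_3$ the function $\Delta$ vanishes within distance $\gamma$ of $a$ and $b$. Moreover $|\Delta|\lesssim\gamma$, and $\Delta=\hF-F^\sharp$ outside boundary layers of width $O(\gamma)$. The integral of $e_n$ over these layers is $O(\gamma^2)$. Therefore
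\begin{equation}
\label{eq:clamp}
\|\hF-F^\sharp\|_1\lesssim\|\Delta\|_2+\gamma^2,
\qquad
\|\Delta\|_2^2\le\langle\hF-F^\sharp,\Delta\rangle .
\end{equation}
Consider the signed measure $\nu=S_n+(F+\eta-F^\sharp)\,\md t$. Its distribution function is the gap between a function and its minorant. Thus $\nu(E)\le0$ for every interval $E$ containing $b$, with equality for $E=[a,b]$ and for $E=\{F^\sharp>y\}$. Integrating over $y$, we get $\int\pi(\hF)\,\md\nu\le0=\int\pi(F^\sharp)\,\md\nu$. This means that
\begin{equation}
\label{eq:sharp}
P_n[\nabla\Delta/D]\le\langle F^\sharp-F-\eta,\Delta\rangle .
\end{equation}
The function $G=\hF-\Delta$ is nondecreasing with values in $[0,1]$, so~\eqref{eq:foc} gives $P_n[\nabla\Delta/\nabla\hF]\ge0$. Here
\[
\frac1{\nabla\hF}=\frac1D-\frac{\nabla\hg}{D^2}+\frac{(\nabla\hg)^2}{D^2\nabla\hF},
\]
and $\nabla\hF\ge c$ whenever $\nabla\Delta\ne0$, by~\eqref{eq:onesided} and (A2). By~\eqref{eq:information}, $P[\nabla\hg\nabla\Delta/D^2]=\langle\hg-\eta,\Delta\rangle$. Together with~\eqref{eq:clamp} and~\eqref{eq:sharp}, this yields
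\begin{equation}
\label{eq:basic}
\|\Delta\|_2^2\le\big|(P_n-P)[\nabla\hg\nabla\Delta/D^2]\big|+CP_n[(\nabla\hg)^2|\nabla\Delta|].
\end{equation}

\noindent\emph{Step 2: the remainder terms.}
Let $\Theta$ be the set of points within distance $n^{-1/2}$ of $a$ or $b$, and put $g=\hg\ind_{\Theta^c}$. Since $\int_\Theta e_n=\widetilde O(n^{-3/4})$ and $|\Delta|\lesssim\gamma$, Markov's inequality shows that replacing $\hg$ by $g$ in~\eqref{eq:basic} costs at most $\widetilde O_p(n^{-13/12})$ and a constant factor.

We have $\int_{\Theta^c}e_n^4\lesssim\gamma^4$, so $P_n[(\nabla g)^4]=O_p(\gamma^4)$. Also $\TV(\Delta^2)\lesssim\gamma$, and the empirical distribution functions of $L$ and $R$ converge uniformly at rate $n^{-1/2}$. Hence $P_n[(\nabla\Delta)^2]\lesssim\|\Delta\|_2^2+O_p(\gamma n^{-1/2})$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:cubic}
P_n[(\nabla g)^2|\nabla\Delta|]=O_p(\gamma^2)\|\Delta\|_2+\widetilde O_p(n^{-13/12}).
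\end{equation}

For $0<d\lesssim\gamma$, let $\mathcal F_d$ be the class of all functions $\nabla g\nabla\Delta/D^2$ of the following form. First, $g=(G-F)\ind_{\Theta^c}$, where $G$ is nondecreasing with values in $[0,1]$ and $|g|\le Ce_n$. Second, $\Delta$ is a difference of two such functions $G$, it vanishes within distance $\gamma$ of $a$ and $b$, and $|\Delta|\le C\gamma$, $\|\Delta\|_2\le d$. The members of $\mathcal F_d$ are bounded by $\beta=\widetilde O(n^{-7/12})$.

If $\psi$ vanishes within distance $\gamma$ of $a$ and $b$, then
\begin{equation}
\label{eq:product}
P\big[\{e_n(L)+e_n(R)\}^2\{|\psi(L)|+|\psi(R)|\}^2\big]\lesssim\gamma^2\|\psi\|_2^2 .
\end{equation}
For terms involving one endpoint, this holds because $e_n\le2\gamma$ where $\psi\ne0$. For the others, it holds because $(L,R)$ has a bounded density and $\|e_n\|_2\lesssim\gamma$. Thus the members of $\mathcal F_d$ have $L_2(P)$-norm at most $\delta=C\gamma d$.

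Monotone functions with values in $[0,1]$ have $L_2$-bracketing entropy $O(1/x)$ at size $x$, see~\cite[Theorem~2.7.5]{VW96}. By~\eqref{eq:product} and $|\Delta|\lesssim\gamma$, brackets of size $x$ for $g$ and $\Delta$ give brackets of size $C\gamma x$ for $\mathcal F_d$. Hence
\[
\mathcal J=\int_0^\delta\{1+\log N_{[\,]}(x,\mathcal F_d,L_2(P))\}^{1/2}\,\md x\lesssim\gamma\sqrt d .
\]
The maximal inequality in~\cite[Lemma~3.4.2]{VW96} bounds the outer expectation of $\sup_{\mathcal F_d}|P_n-P|$ by a multiple of
\begin{equation}
\label{eq:maximal}
\frac{\mathcal J}{\sqrt n}+\frac{\beta\mathcal J^2}{n\delta^2}\lesssim\gamma\sqrt{\frac dn}+\frac{\beta}{nd}.
\end{equation}
First take $d=C\gamma$. Then~\eqref{eq:basic}, \eqref{eq:cubic} and~\eqref{eq:maximal} give $\|\Delta\|_2^2=\widetilde O_p(n^{-1})$. We may therefore repeat the argument with $d=n^{-1/2}(\log n)^C$, which gives $\|\Delta\|_2^2=\widetilde O_p(n^{-13/12})$. By~\eqref{eq:clamp}, $\|\hF-F^\sharp\|_1=o_p(n^{-1/2})$.

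\medskip
\noindent\emph{Step 3: solving for the shift.}
By Lemma~\ref{lem:minorant}(ii) and~\eqref{eq:eta}, $\|F^\sharp-\tF-\eta\|_1\lesssim\gamma^2$. With $\widetilde g=\tF-F$, we conclude that
\[
(1-K)(\hg-\widetilde g)=K\widetilde g+o_p(n^{-1/2})\qquad\text{in }L_1 .
\]
By Lemma~\ref{lem:minorant}(i), the measure $S_n-\widetilde g\,\md t$ gives mass $O(\gamma^2)$ to every interval. Since the sections of $k$ have uniformly bounded variation, $\|K\widetilde g-\zeta_n\|_\infty\lesssim\gamma^2$. Applying $(1-K)^{-1}$ proves the expansion.

Finally, $\zeta_n$ is an average of i.i.d.\ bounded elements of $L_2$. By~\eqref{eq:information} they are centered, with covariance operator $K(1-K)K$. The last assertion follows from the central limit theorem in Hilbert space.
\tqed

\subsection{Proof of Lemmas~\ref{lem:coupling}--\ref{lem:mean}}
By~\eqref{eq:bernstein} and Gaussian tail bounds, we can fix $C_0$ such that, with probability $1-O(n^{-2})$, all coordinates of $M_n$, $M_n^m$, $B_n$ and $B_n^m$ are regular and
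\begin{equation}
\label{eq:interpolation}
\|M_n-M_n^m\|_\infty+\|B_n-B_n^m\|_\infty\lesssim\left(\frac{\log n}{nm}\right)^{1/2}.
\end{equation}
For large $C_1$, Lemma~\ref{lem:minorant}(i) then gives~\eqref{eq:local}.

We use the following known facts about the location $V(z)$ of the minimum of $W(s)+(s-z)^2$. The process $V(z)-z$ is stationary. The variable $V(0)$ has a symmetric density, and $\prob(|V(0)|>x)\le Ce^{-cx^3}$, see~\cite{G89,GHL99}. The process $V$ is a step process, and its number of jumps in $[0,1]$ has finite expectation, see~\cite{G11}. The values of $V$ are the vertices of the minorant of $W(s)+s^2$, and $\xi(0)$ has the law of $2V(0)$. There are two consequences.
\begin{enumerate}
\item[(B1)] Outside an event of probability at most $Ce^{-cx^3}$, we have $-x<V(-x/2)<0<V(x/2)<x$. In that case $|\xi(0)|\le x$, and between these two vertices the minorant can be computed from $[-x,x]$ alone.
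\item[(B2)] The distance $\varrho$ from $0$ to the nearest vertex satisfies $\prob(\varrho\le x)\le Cx$. Indeed, the pairs $(z,V(z+))$, with $z$ a jump time, form a point process that is invariant under diagonal shifts. Its two marginals therefore have the same finite intensity.
\end{enumerate}

Fix $t\in\cT$, and let $t'\in\cT$ satisfy $|t'-t|\lesssim\gamma$. Let $\Phi^0_{t'}$ be defined like $\Phi_{t'}$, with each $F_j\circ A_j^{-1}$ replaced by its tangent at $A_j(t)$. This tangent has slope $f_j(t)/I_j(t)$. By (A1), (A3) and~\eqref{eq:order}, for every path $M$,
\begin{equation}
\label{eq:tangent}
|\Phi_{t'}(M)-\Phi^0_{t'}(M)|\lesssim\gamma^{1+\theta}=o(n^{-1/2}).
\end{equation}
Now use Brownian scaling, and (B1) with $x$ a multiple of $C_1(\log n)^{1/3}$. For large $C_1$ we obtain independent copies $\xi_j$ of $\xi$, depending on $t$ but not on $t'$, such that
\begin{equation}
\label{eq:freeze}
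\E\big|\Phi_{t'}(B_{nj})-n^{-1/3}y_j(t)\xi_j(u_j)\big|^2\lesssim\gamma^{2+2\theta},
\qquad
u_j=n^{1/3}\kappa_j(t)\frac{A_j(t')-A_j(t)}{I_j(t)}.
\end{equation}
Note also that the process $t\mapsto(\Phi_t(B_n),\Phi_t(B_n^m))$ is bounded by $C\gamma$, and that its restrictions to sets at distance more than $C\gamma$ are independent.

\bigskip
\noindent\textbf{Proof of Lemma~\ref{lem:coupling}.}
The bound~\eqref{eq:discrete} follows from~\eqref{eq:local}, \eqref{eq:interpolation} and Lemma~\ref{lem:minorant}(iii).

We construct the coupling for each sample separately, on its time scale $A_j$, and drop the index $j$. Let $\Pi$ be the orthogonal projection of $L_2$ onto the $m$-dimensional space of functions that are constant on the cells. The derivative of $M_n^m$ is an average of $n$ i.i.d.\ elements of this space, with norm $O(\sqrt m)$. By~\eqref{eq:information}, they are centered and have covariance $\Pi(1-K)\Pi$.

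Zhai~\cite[Theorem~1.1]{Z18} proved that a normalized sum of $n$ centered i.i.d.\ vectors in dimension $m$, of norm at most $\beta$, is within Wasserstein-2 distance $5\beta\sqrt m(1+\log n)/\sqrt n$ of the Gaussian law with the same covariance. In our case this is $O(m\log n/\sqrt n)=o(1)$.

The operator $H=(1-K)^{1/2}-1$ is Hilbert--Schmidt, since $|\sqrt{1-x}-1|\le|x|$ for $x\le1$. Hence, if $\dot W$ is the white noise of $W$, then $\chi=H\dot W$ is a random element of $L_2$ with $\E\|\chi\|_2^2<\infty$. The vector $\Pi\dot W+\Pi\chi$ is Gaussian with covariance $\Pi(1-K)\Pi$, and $\Pi\dot W=\sqrt n(B_n^m)'$. Couple this vector optimally with $\sqrt n(M_n^m)'$. Then draw $W$ and the sample from their conditional laws. This gives $\E\|\chi_n-\Pi\chi\|_2^2\to0$. Since $\E\|\Pi\chi-\chi\|_2^2\to0$, the lemma follows.
\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:sign}.}
After multiplication by $\sqrt n$, the integral is a Lipschitz function of $\sqrt n\,\eta_n\in L_1$, with constant $|v|$. By tightness, with probability close to one, $\sqrt n\,\eta_n$ is close in $L_1$ to one of finitely many fixed bounded functions. It therefore suffices to consider $\eta_n=n^{-1/2}\varphi$, with $\varphi$ fixed and bounded.

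Put $z=v^\top\varphi$, $x_n=n^{1/3}v^\top U_n$ and $x_n^B(t)=n^{1/3}v^\top\Phi_t(B_n)$. We must show that
\[
\int_{\cT}w_n\,n^{1/6}\big\{|x_n+n^{-1/6}z|-|x_n|\big\}\,\md t=o_p(1).
\]
Fix $\delta>0$. The integrand is bounded by $|z|$. For large $n$ it equals $w_nz\,\sign(x_n^B)$, unless $|x_n-x_n^B|>\delta$ or $|x_n^B|\le2\delta$. The first exceptional set has Lebesgue measure $o_p(1)$ by assumption. By~\eqref{eq:freeze}, $x_n^B(t)$ converges in law to $v^\top Y_t(0)$, whose distribution is continuous and symmetric. So the expected measure of the second set converges to a limit that vanishes as $\delta\downarrow0$. For the same reason, $\E\,\sign(x_n^B(t))\to0$ for each $t\in(a,b)$. By independence at distance $C\gamma$,
\[
\E\left(\int_{\cT}w_nz\,\sign(x_n^B)\,\md t\right)^2
\lesssim\gamma+\left(\int_{\cT}|\E\,\sign(x_n^B(t))|\,\md t\right)^2\to0 .
\]
Letting $\delta\downarrow0$ finishes the proof.
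\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:gauss}.}
Up to constants, $M_n^m=B_n^m+n^{-1/2}\int\chi_n$. Approximate the tight sequence $\chi_n$ in $L_1$ by finitely many functions of bounded variation, and apply Lemma~\ref{lem:minorant}(ii). Together with~\eqref{eq:local}, this gives
\begin{equation}
\label{eq:shift}
\int_{\cT}\big|\Phi_t(M_n^m)-\Phi_t(B_n^m)-n^{-1/2}\big(\chi_{nj}(A_j(t))\big)_{j=1}^J\big|\,\md t=o_p(n^{-1/2}).
\end{equation}
Since $7/20>1/3$, the bound~\eqref{eq:discrete} shows that Lemma~\ref{lem:sign} applies with $U_n(t)=\Phi_t(B_n^m)$. Hence $\sqrt n\{\cL(M_n^m)-\cL(B_n^m)\}\to0$ in probability. By~\eqref{eq:order} and~\eqref{eq:local}, this variable is at most $C\|\chi_n\|_1$ in absolute value, outside an event of probability $O(n^{-2})$. On that event it is $O(\sqrt n)$. Its second moment is therefore bounded, so it converges in mean.
\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:variance}.}
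Let $\varphi_t=w_n(t)\{|v^\top\Phi_t(M_n)|-|v^\top\Phi_t(M_n^m)|\}$. We claim that
\begin{equation}
\label{eq:drop}
\var\left(\int_{\cT}\varphi_t\,\md t\right)\lesssim\gamma\int_{\cT}\var(\varphi_t)\,\md t .
\end{equation}
This is a form of the variance drop inequality, compare~\cite{MB07}. Let $\mathcal A_t$ be the set of pairs $(L,R)$ with an endpoint within distance $C\gamma$ of $t$. As a function of any one observation, $\varphi_t$ is constant outside $\mathcal A_t$. This set has probability at most $1/2$, and $\int\ind_{\mathcal A_t}\,\md t\lesssim\gamma$.

Reveal the observations one at a time. Let $d_t$ be the $i$th martingale difference of $\varphi_t$, and let $\E_i$ denote expectation over the $i$th observation, given the earlier ones. Then $d_t$ is constant outside $\mathcal A_t$, so $d_t=\psi_t-\E_i\psi_t$ for a function $\psi_t$ supported on $\mathcal A_t$. By Cauchy--Schwarz, $(\E_i\psi_t)^2\le\E_i\psi_t^2/2$, and
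\[
\E_i\left(\int d_t\,\md t\right)^2\le\E_i\left(\int\psi_t\,\md t\right)^2
\lesssim\gamma\int\E_i\psi_t^2\,\md t\le2\gamma\int\E_id_t^2\,\md t .
\]
Taking expectations and summing over $i$ proves~\eqref{eq:drop}. For $B_n$, the same inequality follows from independence at distance $C\gamma$. By~\eqref{eq:discrete}, both variances are $\widetilde O(n^{-1/3-7/10})=o(n^{-1})$.
\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:mean}.}
For $B_n$, the statement follows from~\eqref{eq:freeze} with $t'=t$. By~\eqref{eq:tangent}, it remains to find a coupling with $\E|\Phi_t^0(M_n)-\Phi_t^0(B_n)|=o(n^{-1/2})$, uniformly in $t$. This coupling may depend on $t$, since we only compare expectations. We construct it for each sample separately, on the time scale $A_j$, and drop the index $j$.

The number of observations with an endpoint in the window around $t$ is binomial, with success probability $O(\gamma)$. Replacing it by a Poisson variable with the same mean costs $O(\gamma)$ in total variation~\cite{BH84}. As $|\Phi_t^0|\lesssim\gamma$, this contributes $O(\gamma^2)$.

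By (A2), an observation has at most one endpoint in the window. After the replacement, $nM_n$ therefore has independent increments on the window. By~\eqref{eq:information}, the increment over an interval $E$ has mean zero and variance $n|E|$, because $k=0$ on $E\times E$. Divide the window into at most $n$ intervals of length at most $1/n$. On these intervals, the oscillations of $nM_n$ and $nB_n$ have uniformly bounded moments of every order.

Sakhanenko~\cite{S85} proved that independent centered variables $x_i$ can be coupled with independent centered Gaussian variables $x_i'$ of the same variances, such that
\[
\E\max_l\Big|\sum_{i\le l}(x_i-x_i')\Big|^p\le C_p\sum_i\E|x_i|^p,
\qquad p>2 .
\]
Take $p=20$. We obtain a coupling in which, outside an event of probability $O(n^{-1})$, the increments of $M_n$ and $B_n$ from the left end of the window differ by at most $\delta=n^{-9/10}$.

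The two minorants on the window then differ by at most $\delta$. If the Brownian one is affine within distance $r$ of $A(t)$, convexity implies that the slopes at $A(t)$ differ by at most $2\delta/r$. By (B1), (B2) and scaling, the largest such $r$ satisfies $\prob(r\le x)\lesssim n^{1/3}x+n^{-2}$. Therefore
\[
\E|\Phi_t^0(M_n)-\Phi_t^0(B_n)|\lesssim\gamma^2+\int_0^{C\gamma}\min\{1,\delta n^{1/3}/x\}\,\md x
=\widetilde O(n^{-17/30}),
\]
which is $o(n^{-1/2})$.
\tqed

\subsection{Proof of Theorem~\ref{th:clt}}
\label{subsec:clt}
We first verify~\eqref{eq:chain}, on the space of Lemma~\ref{lem:coupling}. By Lemma~\ref{lem:uniform}, the complement of $\cT$ contributes $O_p(\gamma^2)$, so the first line follows from Theorem~\ref{th:expansion} and~\eqref{eq:local}. By~\eqref{eq:discrete} and~\eqref{eq:shift}, Lemma~\ref{lem:sign} applies with $U_n(t)=\Phi_t(M_n)$, which gives the second line. The third and fifth lines follow from Lemma~\ref{lem:variance}, and the fourth from Lemmas~\ref{lem:gauss} and~\ref{lem:mean}. By linearity, \eqref{eq:chain} also holds with $\Psi$ in place of $|v^\top\cdot|$.

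It remains to study $\Sigma_n=\int_{\cT}\Psi(\Phi_t(B_n))\,\md t$. By Lemma~\ref{lem:mean}, $\E\Sigma_n=n^{-1/3}\mu+o(n^{-1/2})$. The covariance of $\Psi(\Phi_t(B_n))$ and $\Psi(\Phi_{t'}(B_n))$ vanishes for $|t'-t|>C\gamma$. Otherwise, by~\eqref{eq:freeze}, it equals
\begin{equation}
\label{eq:cov}
n^{-2/3}\cov\Big(\Psi\big((y_j(t)\xi_j(0))_j\big),\Psi\big((y_j(t)\xi_j(u_j))_j\big)\Big)+O(\gamma^{2+\theta}),
\end{equation}
where $u_j=\kappa_j(t)u(1+O(\gamma))$ and $u=n^{1/3}(t'-t)$. The error term contributes $O(n\gamma^{3+\theta})=o(1)$ to $n\var(\Sigma_n)$. The covariance in~\eqref{eq:cov} is continuous in $(u_1,\ldots,u_J)$, because $\xi$ is continuous in mean square. It is bounded by $Ce^{-c|u|^3}$. Indeed, by (B1) we can replace $\xi_j(0)$ and $\xi_j(u_j)$ by truncated versions computed on disjoint windows, with a mean square error of this order. Dominated convergence now gives $n\var(\Sigma_n)\to\sigma^2<\infty$.

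Next we show that $\sigma^2>0$. Fix $t$ and write $Y=Y_t$. Since $\Psi$ is Lipschitz, homogeneous and not identically zero, there is a $z\in\R^J$ with
\[
\beta=\E\Psi(Y(0)+z)-\E\Psi(Y(0))\ne0 .
\]
For $x>0$, add to the Brownian motion that defines $\xi_j$ a drift with derivative $z_j/y_j(t)$ on $[0,\kappa_j(t)x]$, and zero elsewhere. Let $d(u)$ be the resulting change in $\E\Psi(Y(u))$. By~\eqref{eq:order}, the slopes change by a bounded amount. Hence $d$ is bounded and (B1) remains valid, with other constants that do not depend on $x$. When the local windows around $u$ lie inside the drift intervals, the local version of $Y(u)$ changes by exactly $z$. When they lie outside, it does not change. Therefore
\[
|d(u)-\beta\ind_{[0,x]}(u)|\le C\exp\big(-c\min\{|u|,|u-x|\}^3\big).
\]
So $\int d=\beta x+O(1)$, and we fix $x$ with $\int d\ne0$. Let $\Lambda_l$ be the Cameron--Martin density of the same drift on $[lx,(l+1)x]$. These variables are i.i.d.\ with finite variance, and $\cov(\Psi(Y(u)),\Lambda_l)=d(u-lx)$. By Bessel's inequality,
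\[
\int_{-\infty}^\infty\cov\big(\Psi(Y(0)),\Psi(Y(u))\big)\,\md u
=\lim_{r\to\infty}\frac1{rx}\var\left(\int_0^{rx}\Psi(Y(u))\,\md u\right)
\ge\frac{(\int d)^2}{x\var(\Lambda_0)}>0 .
\]

Finally, divide $\cT$ into $O(1/\gamma)$ intervals of length $C\gamma$. The integrals over these intervals are 1-dependent and bounded by $C\gamma^2$. For a standardized sum of 1-dependent variables, the Kolmogorov distance to $N(0,1)$ is at most a constant times the sum of the third absolute moments~\cite[Theorem~2.6]{CS04}. Here that sum is $O(n^{3/2}\gamma^5)=o(1)$, which completes the proof.
\tqed

\subsection{Proofs for Section~\ref{sec:calibration}}
\noindent\textbf{Proof of Theorem~\ref{th:test}.}
Regard the halves as $2J$ independent samples, and let
\[
\Psi(x',x'')=\sum_{i<j}\big\{|x_i'-x_j'+x_i''-x_j''|-|x_i'-x_j'-x_i''+x_j''|\big\}.
\]
Under $H_0$, the integrand in $Q_l$ is $\Psi$ evaluated at the vector of errors. Replacing $x''$ by $-x''$ changes the sign of $\Psi$ and preserves the law of $Y_t(0)$. Hence $\E\Psi(Y_t(0))=0$ for all $t$. Theorem~\ref{th:clt} gives $\sqrt n\sum_lQ_l\to N(0,\sigma^2)$ in distribution, with $\sigma^2>0$.

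We show that $n\sum_lQ_l^2\to\sigma^2$ in probability. Let $Q_l^B=\int_{E_l\cap\cT}\Psi(\Phi_t(B_n))\,\md t$ and $x_l=\sqrt n(Q_l-Q_l^B)$. Since~\eqref{eq:chain} holds for every sequence $w_n$, we have for each $\delta>0$
\[
\max_{s\in\{-1,1\}^q}\prob\Big(\Big|\sum_ls_lx_l\Big|>\delta\Big)\to0 .
\]
For independent uniform random signs, the Paley--Zygmund inequality shows that $|\sum_ls_lx_l|\ge(\sum_lx_l^2)^{1/2}/2$ with conditional probability at least $3/16$. Therefore $\sum_lx_l^2=o_p(1)$.

By Lemma~\ref{lem:mean}, $n\sum_l(\E Q_l^B)^2\to0$. Pairs $t,t'$ in different intervals $E_l$ contribute $o(1)$ to the integral of~\eqref{eq:cov} after scaling, because $q\gamma\to0$. Hence $n\sum_l\var(Q_l^B)\to\sigma^2$. The $Q_l^B$ are 1-dependent. Each is a sum of $O(1/(q\gamma))$ terms that are 1-dependent and bounded by $C\gamma^2$, so its fourth central moment is $O(\gamma^6/q^2)$. It follows that
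\[
\var\Big(n\sum_l(Q_l^B-\E Q_l^B)^2\Big)\lesssim\frac{n^2\gamma^6}{q}=\frac{(\log n)^2}{q}\to0 .
\]
This proves the first assertion.

If $H_0$ is false, Lemma~\ref{lem:uniform} shows that $\sum_lQ_l\to2\sum_{i<j}\int_a^b|F_i-F_j|>0$ in probability. On the other hand, $|Q_l|\lesssim1/q$, so $\sum_lQ_l^2\lesssim1/q\to0$. Hence $Z_n\to\infty$ in probability.
\tqed

\end{document}
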